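# A short proof of the white noise Itô formula for the Rosenblatt process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arras proved an Itô formula for the Rosenblatt process that involves all derivatives of the function and all cumulants of the process. We derive it from a one-dimensional Gaussian integral, the derivative of a dilation, and a geometric series. The proof uses no fractional calculus, no Fourier analysis and no characterization theorem for Hida distributions. It applies to every second-chaos process with a self-similar kernel, and to entire functions up to the critical exponential type. An appendix gives a short proof of Arras's variance formula.

## 1. The theorem

Let $\mu$ be the white noise measure on $\mathcal S'(\mathbb R)$. Write $I_n$ for the multiple Wiener–Itô integral, $(S)^*$ for the space of Hida distributions and $\diamond$ for the Wick product.

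Fix $H>0$ and a nonzero real symmetric $f\in L^2(\mathbb R^2)$. For $t>0$ put
$$
f_t(x,y)=t^{H-1}f(x/t,y/t),\qquad X_t=I_2(f_t). \tag{1}
$$
Let $T_t$ be the operator on $L^2(\mathbb R)$ with kernel $f_t$, and let $\lambda$ be the operator norm of $T_1$. Let $X^{[k]}_t$ be the double Wiener–Itô integral of the kernel of $T_t^k$. Thus $X^{[1]}=X$, and $X^{[k]}$ is the process called $X^{H,k}$ in [1]. Let $\kappa_k$ be the $k$-th cumulant of $X_1$.

The **Rosenblatt process** is the case $\frac12<H<1$ and
$$
f_t=\int_0^t h_s\otimes h_s\,ds,\qquad h_s(x)=c_H\,(s-x)_+^{H/2-1}, \tag{2}
$$
with $c_H>0$ chosen so that $\mathbb E X_1^2=1$. The substitution $s=tu$ shows that this kernel has the form (1).

**Theorem 1.** *Let $0<a\le b$. Let $F$ be entire, with $|F(z)|\le Me^{\sigma|z|}$ for some $M$ and some $0<\sigma<1/(2\lambda b^H)$. Then each $X^{[k]}$ is differentiable in $(S)^*$, and*
$$
\begin{aligned}
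F(X_b)-F(X_a)={}&\int_a^bF'(X_t)\diamond\dot X_t\,dt\\
&+\sum_{k\ge2}\left(H\kappa_k\int_a^b\frac{t^{kH-1}}{(k-1)!}F^{(k)}(X_t)\,dt+2^{k-1}\int_a^bF^{(k)}(X_t)\diamond\dot X^{[k]}_t\,dt\right).
\end{aligned}\tag{3}
$$
*The integrands are continuous, and the series converges absolutely, in a single Hilbert space $(S)_{-q}\subset(S)^*$.*

This contains the main theorem of [1], namely Theorem 3.20 together with its special case Theorem 3.18. All references to [1] are to the 2013 arXiv text.

**Corollary 2 (Arras's formula).** *For the Rosenblatt process, (3) holds for every entire $F$ such that, for some $M$ and $N$,*
$$
|F(z)|\le M(1+|z|)^N\exp\left(\frac{|\operatorname{Im}z|}{\sqrt2\,b^H}\right),\qquad z\in\mathbb C. \tag{4}
$$

**A correction.** Theorems 3.18 and 3.20 of [1] print $2^k$ where (3) has $2^{k-1}$. The printed version fails for $F(x)=x^2$, because
$$
X_t^2=X_t\diamond X_t+4X_t^{[2]}+t^{2H}.
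$$
A factor $\frac12$ is dropped in the last series expansion in the proof of Theorem 2.9 there. Formula (3) agrees with the direct computations for $x^2$ and $x^3$ in [1, Theorem 3.16].

### Previous work

Tudor [8] treated $x^2$ and $x^3$, and predicted a formula involving all derivatives and cumulants. Arras [1] established it by differentiating the $S$-transform in time, as Bender [4] had done for fractional Brownian motion. After computing the translated characteristic function, his proof uses:

- iterated singular integrals for the kernels of $T_t^k$, and estimates on Weyl fractional integrals, to construct and bound $\dot X^{[k]}$;
- the Paley–Wiener–Schwartz theorem, a cutoff, and estimates for distributions of finite order, to pass from exponentials to $F$;
- the $S$-transform criteria for convergence and integrability in $(S)^*$.

To my knowledge, this is the only earlier proof for the class (4).

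Bellingeri and Ferrucci [3] prove an Itô formula for entire functions of exponential type with a different Wick product, defined by the law of the process. They use diagram formulae and Young integration. A change-of-chaos identity then gives them Arras's formula for polynomials.

Arras [2] and Čoupek, Duncan and Pasik-Duncan [5] use forward integrals and Malliavin calculus to prove different Itô formulae. These have finitely many terms and allow non-analytic $F$.

### What is new

The contribution is a simpler proof, which rests on two observations.

1. Up to a power of $t$, the kernel of $T_t^k$ is a dilate of one fixed $L^2$ function. One identity therefore constructs and bounds all the noises $\dot X^{[k]}$, without using the form of the kernel.
2. That bound makes both sides of (3) continuous in $F$, for a norm on its Taylor coefficients. So it suffices to check monomials, and for these (3) is the time derivative of the relation between moments and cumulants.

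The generality of Theorem 1 costs nothing extra. The proof also covers functions such as $\cos(x/(\sqrt2b^H))$. These satisfy (4), but the argument in [1] takes the Fourier support to lie strictly inside the permitted interval.

The Gaussian computation in Step 1 below is classical (see [6, Chapter 6]), and its characteristic-function form appears in [1]. Extension from polynomials to functions of exponential type is also a classical device, and is used in [3]. No result of [1]–[5] is used in our proofs.

## 2. White noise background

We recall the standard definitions [7]. Let $A=-d^2/dx^2+x^2+1$, so that $A\ge2$. For functions on $\mathbb R^n$ and $p\in\mathbb Z$, put $|g|_p=\|(A^p)^{\otimes n}g\|_{L^2}$. The norms with $p\ge0$ define the Schwartz topology, and $|\cdot|_{-p}$ is dual to $|\cdot|_p$.

The Hilbert space $(S)_p$ consists of the series $\Phi=\sum_nI_n(g_n)$, with symmetric kernels, for which
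$$
\|\Phi\|_p^2=\sum_n n!\,|g_n|_p^2<\infty .
$$
Then $(S)^*=\bigcup_{p\geq 0}(S)_{-p}$. The Wick product is defined by $I_m(g)\diamond I_n(h)=I_{m+n}(g\hat\otimes h)$. The $S$-transform is $S\Phi(\xi)=\sum_n\langle g_n,\xi^{\otimes n}\rangle$, for real $\xi\in\mathcal S(\mathbb R)$. We write $\mathbb E_\xi$ for expectation under the shifted measure $d\mu_\xi=e^{I_1(\xi)-|\xi|_0^2/2}d\mu$.

We need three general facts.

**(W1)** The map $S$ is injective and $S(\Phi\diamond\Psi)=S\Phi\cdot S\Psi$. For each $\xi$, the functional $\Phi\mapsto S\Phi(\xi)$ is continuous on every $(S)_{-p}$.

**(W2)** $\|\Phi\diamond\Psi\|_{-p-1}\le\|\Phi\|_{-p}\|\Psi\|_{-p}$.

Indeed, let $u_j,v_j$ be the $(S)_{-p}$ norms of the chaos components of $\Phi,\Psi$. The $n$-th component of $\Phi\diamond\Psi$ has $(S)_{-p-1}$ norm at most
$$
2^{-n}\sum_j\binom nj^{1/2}u_jv_{n-j}\le\Big(\sum_ju_j^2v_{n-j}^2\Big)^{1/2}.
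$$

**(W3)** For $r>1$ and all large $p$, the space $L^r(\mu)$ embeds continuously in $(S)_{-p}$. For $\Phi\in L^r(\mu)$ we have $S\Phi(\xi)=\mathbb E_\xi\Phi$.

This follows by duality from Nelson's hypercontractive inequality [6, Chapter 5], which gives $\|\varphi\|_{L^s}\le\|\varphi\|_p$ for $1\le s\le1+4^p$.

Derivatives and integrals taken in $(S)_{-p}$ are in particular derivatives and Pettis integrals in $(S)^*$. They therefore agree with those of [1].

## 3. Proof of Theorem 1

For $k\ge1$ define
$$
C_k(t)=2^{k-1}X_t^{[k]}+\frac{\kappa_k}{k!}\,t^{kH}.
$$
Since $\kappa_1=0$, formula (3) reads
$$
F(X_b)-F(X_a)=\sum_{k\ge1}\int_a^bF^{(k)}(X_t)\diamond\dot C_k(t)\,dt. \tag{5}
$$
Let $U_t\xi=t^{-1/2}\xi(\cdot/t)$, a unitary operator on $L^2(\mathbb R)$. By (1),
$$
T_t=t^HU_tT_1U_t^{-1}. \tag{6}
$$
Let $\lambda_j$ be the eigenvalues of $T_1$. Then $|\lambda_j|\le\lambda$ and $\sum_j\lambda_j^2=|f|_0^2$. Below, $K$ denotes constants independent of $k$ and $t$.

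### Step 1. A Gaussian integral

Fix $t$ and $\xi$. Let $e_j$ be orthonormal eigenvectors of $T_t$ with eigenvalues $t^H\lambda_j$. Almost surely,
$$
X_t=\sum_jt^H\lambda_j(Z_j^2-1),\qquad Z_j=I_1(e_j).
$$
Under $\mu_\xi$ the $Z_j$ are independent normal variables with variance $1$ and mean $\beta_j=\langle\xi,e_j\rangle$. For real $u$ with $|u|<\frac12$, completing the square gives
$$
\log\mathbb E_\xi e^{u(Z_j^2-1)}
=\frac{u\beta_j^2}{1-2u}-u-\frac12\log(1-2u)
=\beta_j^2\sum_{k\ge1}2^{k-1}u^k+\sum_{k\ge2}\frac{2^{k-1}}{k}u^k .
$$
Put $u=zt^H\lambda_j$, with $z$ real and $|z|<1/(2\lambda t^H)$, and sum over $j$. The sums converge absolutely, since $\sum\beta_j^2$ and $\sum\lambda_j^2$ are finite. The same computation with a slightly larger multiple of $z$ shows that the exponentials of the partial sums of $zX_t$ are uniformly integrable. So the total equals $\log\mathbb E_\xi e^{zX_t}$.

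Taking $\xi=0$ shows that $\kappa_k=2^{k-1}(k-1)!\sum_j\lambda_j^k$ for $k\ge2$. Also
$$
\sum_j(t^H\lambda_j)^k\beta_j^2=\langle\xi,T_t^k\xi\rangle=SX_t^{[k]}(\xi).
$$
Hence
$$
\mathbb E_\xi e^{zX_t}=\exp\Big(\sum_{k\ge1}z^k\,S(C_k(t))(\xi)\Big),\qquad |z|<\frac1{2\lambda t^H}. \tag{7}
$$

### Step 2. Differentiating a dilation

On $\mathbb R^2$ put $V_tg(x)=t^{-1}g(x/t)$ and $\Lambda=1+x\cdot\nabla$. The operators $V_t=U_t\otimes U_t$ are unitary on $L^2(\mathbb R^2)$ and strongly continuous in $t$.

The operator $\Lambda$ is continuous on Schwartz space, so $|\Lambda\varphi|_0\le K|\varphi|_p$ for some $p\geq0$. It is also antisymmetric, so duality gives $|\Lambda g|_{-p}\le K|g|_0$ for $g\in L^2(\mathbb R^2)$. The identity
$$
V_tg-V_sg=-\int_s^t\Lambda V_ug\,\frac{du}u
$$
holds for Schwartz $g$ by the chain rule. By density it holds for all $g\in L^2(\mathbb R^2)$, with an integrand that is continuous in the norm $|\cdot|_{-p}$.

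Let $g_k$ be the kernel of $T_1^k$, so that $|g_k|_0\le\lambda^{k-1}|f|_0$. By (6), $X_t^{[k]}=t^{kH}I_2(V_tg_k)$. Thus $X^{[k]}$ is continuously differentiable in $(S)_{-p}$, with
$$
\dot X_t^{[k]}=t^{kH-1}I_2\big((kH-\Lambda)V_tg_k\big).
$$
For $k\ge2$, Step 1 gives $|\kappa_k|/(k-1)!\le2^{k-1}\lambda^{k-2}|f|_0^2$. Therefore
$$
\|\dot C_k(t)\|_{-p}\le K\,k\,(2\lambda)^k\,t^{kH-1},\qquad k\ge1,\ t>0. \tag{8}
$$

### Step 3. Reduction to monomials

Choose $\tau>\sigma$ and $r>1$ with $r^2\tau<1/(2\lambda b^H)$. Let $\mathcal E$ be the space of entire functions $G$ with finite norm
$$
[G]=\sup_{n\ge0}\tau^{-n}|G^{(n)}(0)|.
$$
The Taylor series of $G^{(k)}$ gives
$$
|G^{(k)}(x)|\le[G]\,\tau^ke^{\tau|x|}.
$$

The variable $X_t$ has the law of $t^HX_1$. So (7), with $\xi=0$, shows that the variables $e^{\tau|X_t|}$, $0<t\le b$, are bounded in $L^{r^2}$. Since $t\mapsto X_t$ is continuous in $L^2$, uniform integrability shows that $t\mapsto G^{(k)}(X_t)$ is continuous in $L^r$. Its $L^r$ norm is at most $K[G]\tau^k$, with $K$ independent of $G$.

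Enlarge $p$ so that (W3) applies. By (W2) and (8), the map $t\mapsto G^{(k)}(X_t)\diamond\dot C_k(t)$ is continuous in $(S)_{-p-1}$, and
$$
\sum_{k\ge1}\int_a^b\big\|G^{(k)}(X_t)\diamond\dot C_k(t)\big\|_{-p-1}\,dt
\le K[G]\sum_{k\ge1}(2\lambda\tau b^H)^k<\infty .
$$
Thus both sides of (5) are bounded linear maps from $\mathcal E$ to $(S)_{-p-1}$.

For the given $F$, Cauchy's estimate on the circle $|z|=n/\sigma$ yields
$$
|F^{(n)}(0)|\le M\,n!\,(e\sigma/n)^n=O(\sqrt n\,\sigma^n)=o(\tau^n).
$$
So the Taylor polynomials of $F$ converge to $F$ in $\mathcal E$. It remains to prove (5) for $x^n/n!$.

### Step 4. Monomials

Fix $\xi$, and put $m_n(t)=\mathbb E_\xi X_t^n/n!$ and $c_k(t)=S(C_k(t))(\xi)$. Expanding (7) at $z=0$ gives the identity of formal power series
$$
\sum_{n\ge0}m_n(t)z^n=\exp\Big(\sum_{k\ge1}c_k(t)z^k\Big).
$$
Each $m_n$ is a polynomial in the $C^1$ functions $c_1,\dots,c_n$. We may therefore differentiate in $t$ coefficient by coefficient, which gives
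$$
\dot m_n=\sum_{k=1}^nm_{n-k}\,\dot c_k .
$$
Integrate over $[a,b]$. By (W1) and (W3), the result is the $S$-transform of (5) for $F(x)=x^n/n!$. Since $S$ is injective, the proof is complete. ∎

## 4. Proof of Corollary 2

For the Rosenblatt process, $2\sum_j\lambda_j^2=\mathbb EX_1^2=1$. We check that $T_1$ has rank at least two. Let $g=\alpha\mathbf 1_{[0,1/2]}+\beta\mathbf 1_{[1/2,1]}$ with $\alpha,\beta$ real, and suppose $T_1g=0$. Then
$$
0=\langle g,T_1g\rangle=\int_0^1\langle h_s,g\rangle^2\,ds .
$$
The range $s<\frac12$ forces $\alpha=0$. The range $s>\frac12$ then forces $\beta=0$.

It follows that $\lambda^2<\frac12$, that is,
$$
\frac1{\sqrt2\,b^H}<\frac1{2\lambda b^H}.
$$
Take $\sigma$ strictly between these numbers. Then (4) implies $F(z)=O(e^{\sigma|z|})$, and Theorem 1 applies. ∎

**Remark.** The threshold in Theorem 1 is optimal for the Rosenblatt process. Here $T_1\ge0$, so we may take $\lambda_1=\lambda$. For $F(x)=e^{x/(2\lambda b^H)}$, the variable $F(X_b)$ is $e^{(Z_1^2-1)/2}$ times an independent positive factor. It is therefore not integrable.

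## Appendix. The variance formula

The other principal result of [1] is the variance formula, Theorem 3.13. It is not needed above, but it too has a short proof. The permutation count below is Arras's. The boundedness of the operator in (10) for $j=2$, and a computation of the second moment, also appear in [5]. We claim no novelty for the formula itself.

Let $X$ be the Rosenblatt process, and let $J=(a,b)$ with $0\le a<b<\infty$. A change of variables and the normalization $2|f_1|_0^2=1$ give
$$
R(s,t):=\int_{\mathbb R} h_s(x)h_t(x)\,dx=\sqrt{H(2H-1)/2}\;|t-s|^{H-1}.
$$
For a real measurable process $\phi_t=\sum_mI_m(w_m(t))$ with symmetric kernels, put
$$
D_s^j\phi_t=\sum_{m\ge j}\frac{m!}{(m-j)!}\,I_{m-j}\big(w_m(t)\otimes_jh_s^{\otimes j}\big),\qquad j=0,1,2,
$$
where $\otimes_j$ contracts $j$ variables. These are the directional derivatives used in [1].

**Theorem 3.** *Suppose that*
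$$
\sum_m(m+2)!\int_J|w_m(t)|_0^2\,dt<\infty. \tag{9}
$$
*Then $\int_J\phi_t\diamond\dot X_t\,dt$ belongs to $L^2(\mu)$, and its second moment is*
$$
\iint_{J^2}\Big(2R(s,t)^2\,\mathbb E[\phi_t\phi_s]+4R(s,t)\,\mathbb E[D^1_s\phi_t\,D^1_t\phi_s]+\mathbb E[D_s^2\phi_t\,D_t^2\phi_s]\Big)\,ds\,dt .
$$

The hypotheses in [1] imply (9). They impose the same summability with an $L^q(J)$ norm, $q>2$, on auxiliary kernels from which $w_m$ is obtained by a fixed bounded Fourier multiplier. The mixed-smoothness hypothesis H1 of [1] is not needed.

*Proof.* The integral exists in $(S)_{-p-1}$ by (W2) and (8), since $t^{H-1}\in L^2(J)$.

For $j=1,2$ we have $\sup_{t\in J}\int_JR(s,t)^j\,ds<\infty$. Using $2|v(s)v(t)|\le v(s)^2+v(t)^2$, we obtain
$$
\Big|\int_Jv(t)\,h_t^{\otimes j}\,dt\Big|_0^2\le\iint_{J^2}|v(s)v(t)|\,R(s,t)^j\,ds\,dt\le K\|v\|_{L^2(J)}^2. \tag{10}
$$
The adjoint operator $w\mapsto(s\mapsto\langle w,h_s^{\otimes j}\rangle)$ is bounded as well.

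Put $u_m=\int_Jh_t\otimes h_t\otimes w_m(t)\,dt$. Applying these two bounds, with the remaining variables as parameters, gives
$$
|u_m|_0^2\le K\int_J|w_m(t)|_0^2\,dt,\qquad
\iint_{J^2}\big|w_m(t)\otimes_jh_s^{\otimes j}\big|_0^2\,ds\,dt\le K\int_J|w_m(t)|_0^2\,dt,
$$
with $K$ independent of $m$. By (9), the series defining $D_s^j\phi_t$ converges in $L^2(ds\,dt\,d\mu)$, and $\sum_mI_{m+2}(u_m)$ converges in $L^2(\mu)$.

By (2), $S\dot X_t(\xi)=\langle h_t,\xi\rangle^2$ for almost every $t$. Comparing $S$-transforms shows that
$$
\int_J\phi_t\diamond\dot X_t\,dt=\sum_mI_{m+2}(u_m).
$$
The second moment of this sum is $\sum_m\sum_\pi\langle u_m,u_m\circ\pi\rangle$, where $\pi$ runs over the permutations of the $m+2$ variables.

Suppose $\pi$ sends exactly $j$ elements of $\{1,2\}$ outside $\{1,2\}$. Its contribution is
$$
\iint_{J^2}R(s,t)^{2-j}\,\big\langle w_m(t)\otimes_jh_s^{\otimes j},\,w_m(s)\otimes_jh_t^{\otimes j}\big\rangle\,ds\,dt .
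$$
For $j=0,1,2$, the numbers of such permutations are $2\,m!$, $4m\,m!$ and $m(m-1)\,m!$. These are respectively $2$, $4$ and $1$ times the weight $(m!)^2/(m-j)!$ with which the same inner product occurs in $\mathbb E[D_s^j\phi_t\,D_t^j\phi_s]$. Summing over $m$ gives the formula.

To justify the interchanges of sums and integrals, replace each $w_m$ by its pointwise absolute value. All terms become nonnegative. By the Cauchy–Schwarz inequality and the bound on $u_m$, their total is at most $K$ times the sum in (9). ∎
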